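\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Optimal Gaussian bounds for complex time]{Optimal Gaussian heat kernel upper bounds for complex time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to multiplicative constants and on the whole right half-plane, the best Gaussian bound that a polynomial on-diagonal bound imposes on a complex time heat kernel. It improves the estimate of Coulhon and Sikora, and it is attained by uniformly elliptic metrics on $\R^n$. We also find the asymptotically best constant for real time, and we answer the question of Coulhon and Sikora on sub-Gaussian estimates.
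\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An upper bound for a heat kernel on the diagonal usually brings with it a Gaussian bound off the diagonal. Let $M$ be a complete Riemannian manifold with distance $d$ and non-negative Laplace-Beltrami operator $\Delta$. Let $p_z$ be the kernel of $e^{-z\Delta}$, for $z$ in the half-plane $\C_+=\{\re z>0\}$. The model hypothesis is
\begin{equation}\label{diag}
p_t(x,x)\le Kt^{-D/2},\quad\forall\,t>0,\ x\in M,
\end{equation}
where $K,D>0$. Gaussian bounds have been derived from \eqref{diag} by Davies's perturbation method \cite{Da,DP}, by the integrated maximum principle \cite{Gr}, by the wave equation method, which goes back to \cite{CGT} (see \cite{Si1,Si2}), and by the Phragm\'en-Lindel\"of theorem \cite{CS}. Their complex time versions are used in the study of Riesz means \cite{CCO}; see \cite{Me} for an analogue for fractional operators. Our aim is to find the best bound that follows from \eqref{diag}.

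Throughout the paper, for $z\in\C_+$ and $r\ge0$, we write
\[
\theta=\arg z,\qquad \rho=\re\frac{r^2}{4z},\qquad \tau=\frac{\re z}{1+\rho}.
\]
In estimates for $p_z(x,y)$ it is understood that $r=d(x,y)$, unless stated otherwise. The most precise complex time estimate known to us is due to Coulhon and Sikora \cite[Theorems 1.1 and 4.1]{CS}. It says that \eqref{diag} implies
\begin{equation}\label{cs}
|p_z(x,y)|\le eK(\re z)^{-D/2}(1+\rho)^{D/2}e^{-\rho}.
\end{equation}
For real time, Sikora \cite{Si1,Si2} obtained $(1+\rho)^{(D-1)/2}$ in place of $(1+\rho)^{D/2}$, and Molchanov's asymptotics at antipodal points of a sphere \cite{Mo} show that this power is the right one. On the other hand, $D/2$ cannot be lowered for general analytic families of operators \cite[\S4.5]{CS}. It turns out that, for heat kernels, neither power is the right one on all of $\C_+$. The answer is the function
\[
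\Phi_D(z,r)=(\re z)^{-D/2}\,\frac{(1+\rho)^{D/2}}{(1+\rho\cos\theta)^{1/2}}\,e^{-\rho}.
\]
We first state our results for manifolds.

\begin{theorem}\label{upper}
If a complete Riemannian manifold $M$ satisfies \eqref{diag}, then
\begin{equation}\label{main}
|p_z(x,y)|\le C_DK\,\Phi_D(z,d(x,y)),\quad\forall\,z\in\C_+,\ x,y\in M.
\end{equation}
\end{theorem}

\begin{theorem}\label{lower}
For every integer $n\ge2$ there exist $K,c>0$ with the following property. Given $z\in\C_+$ and $r\ge0$, there are a complete Riemannian metric on $\R^n$ satisfying \eqref{diag} with $D=n$, and points $x,y$ with $d(x,y)\ge r$, such that
\[
|p_z(x,y)|\ge c\,\Phi_n(z,r).
\]
The metric is equivalent to the Euclidean one, with constants depending only on $n$.
\end{theorem}

Up to a constant factor, $\Phi_n$ is non-increasing in $r$. So, for this $K$, the two theorems give
\[
\sup\big\{|p_z(x,y)|\colon M\text{ satisfies \eqref{diag} with }D=n,\ d(x,y)\ge r\big\}\simeq\Phi_n(z,r),
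\]
uniformly in $z\in\C_+$ and $r\ge0$. In particular the power $(D-1)/2$ is valid in every sector $|\theta|\le\theta_0<\pi/2$, but not in the half-plane, and \eqref{cs} has the correct order exactly when $\rho\cos\theta$ stays bounded.

For real time we can also identify the constant.

\begin{theorem}\label{constant}
If a complete Riemannian manifold $M$ satisfies \eqref{diag} with $D\ge1$, then
\begin{equation}\label{best}
|p_t(x,y)|\le\Big(1+\frac{C_D}{\rho}\Big)\frac{2\sqrt\pi}{\Gamma(D/2)}\,Kt^{-D/2}\rho^{(D-1)/2}e^{-\rho}
\end{equation}
whenever $\rho=d^2(x,y)/4t>1$.
\end{theorem}

Theorems \ref{upper} and \ref{constant} hold for all non-negative self-adjoint operators with continuous heat kernels that satisfy Davies-Gaffney estimates (Theorem \ref{poly}). In that class the constant $2\sqrt\pi/\Gamma(D/2)$ is optimal for every integer $D\ge1$ (Proposition \ref{sphere}). Theorem \ref{doubling} extends \eqref{main} to the doubling case. Finally, Theorem \ref{subg} answers the open question of \cite[\S4.9]{CS} in the affirmative: sub-Gaussian Davies-Gaffney estimates and on-diagonal bounds imply pointwise sub-Gaussian bounds.

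The proof of \eqref{main} combines two earlier ideas. When $\rho\cos\theta\ge1$ we cut off the wave group as in \cite{Si1,Si2}, and obtain an expansion of the heat kernel in terms of the resolvent. When $\rho\cos\theta<1$ we use the Phragm\'en-Lindel\"of argument of \cite{CS}. Theorem \ref{constant} comes from the same expansion and an extremal multiplier. The examples in Theorem \ref{lower} need a further mechanism besides the focusing of geodesics seen on the sphere: we surround each of the two focal points with a resonator tuned to the frequency $r/(2|z|)$.

\section{Measures whose Fourier transform has a gap}

In this section $r>0$, and $\sigma$ is a finite even complex measure on $\R$ such that
\begin{equation}\label{gap}
w(s):=\int e^{is\lambda}\,d\sigma(\lambda)=0\quad\text{for }|s|\le r.
\end{equation}
We always write $\kappa=\im k$. For $z\in\C_+$, $\kappa>0$, $t>0$ and an integer $N\ge0$, set
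\[
F(z)=\int e^{-z\lambda^2}d\sigma,\qquad G(k)=\int\frac{d\sigma}{\lambda^2-k^2},\qquad Q_N(t)=\int\frac{d|\sigma|}{(1+t\lambda^2)^N}.
\]
By Fubini's theorem and \eqref{gap},
\begin{equation}\label{FG}
F(z)=\frac1{\sqrt{\pi z}}\int_r^\infty e^{-s^2/4z}w(s)\,ds,\qquad G(k)=\frac ik\int_r^\infty e^{iks}w(s)\,ds.
\end{equation}
We shall compare $F(z)$ with $G(k)$ at the point $k=ir/(2z)$, for which
\begin{equation}\label{dict}
\kappa r=2\rho,\qquad |k|^2\re z=\rho,\qquad \kappa^2|z|=\rho\cos\theta.
\end{equation}

\begin{lemma}\label{cut}
Let $|k|r\ge1$. Suppose that $a$ is smooth on $[-1/|k|,\infty)$ and that $|a^{(j)}(u)|\le\alpha|k|^je^{-\kappa u/2}$ there, for $0\le j\le2N$. Then
\[
\Big|\int_0^\infty a(u)w(r+u)\,du\Big|\le C_N\,\alpha\,\kappa^{-1}Q_N(|k|^{-2}).
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi$ equal to $0$ on $(-\infty,-1/2]$ and to $1$ on $[0,\infty)$, and put $\tilde a(u)=\chi(|k|u)a(u)$. By \eqref{gap}, the integral equals
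\[
\int_\R\tilde a(u)w(r+u)\,du=\int e^{ir\lambda}m(\lambda)\,d\sigma(\lambda),\qquad m(\lambda)=\int_\R\tilde a(u)e^{i\lambda u}\,du.
\]
Integration by parts gives
\[
(1+|k|^{-2}\lambda^2)^N|m(\lambda)|\le\|(1-|k|^{-2}\partial_u^2)^N\tilde a\|_{L^1}\le C_N\alpha/\kappa.\qedhere
\]
\end{proof}

\begin{proposition}\label{expand}
If $|k|r\ge1$, then
\begin{equation}\label{res}
|G(k)|\le C_N\frac{e^{-\kappa r}}{|k|\kappa}\,Q_N(|k|^{-2}).
\end{equation}
If $\rho\cos\theta\ge1$ and $k=ir/(2z)$, then
\begin{equation}\label{asym}
\Big|\sqrt{\pi z}\,e^{r^2/4z}F(z)+ike^{-ikr}G(k)\Big|\le\frac{C_N}{\kappa\,\rho\cos\theta}\,Q_N(|k|^{-2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{FG}, $-ike^{-ikr}G(k)=\int_0^\infty e^{iku}w(r+u)\,du$. So \eqref{res} is Lemma \ref{cut} with $a(u)=e^{iku}$.

Under the second set of assumptions, $|k|r\ge2\rho\ge2$. The left side of \eqref{asym} is the modulus of
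\[
\int_0^\infty e^{iku}b(u)w(r+u)\,du,\qquad b(u)=e^{-u^2/4z}-1.
\]
For real $u$ we have $|b(u)|\le u^2/(4|z|)$, $|b'(u)|\le|u|/(2|z|)$, and
\[
|b^{(j)}(u)|\le C_j|z|^{-j/2}(1+|u||z|^{-1/2})^j,\quad j\ge2.
\]
Since $\kappa^2|z|=\rho\cos\theta\ge1$, it follows that
\[
|b^{(j)}(u)|\le C_j(\rho\cos\theta)^{-1}\kappa^j(1+\kappa|u|)^{j+2},\quad j\ge0.
\]
As $\kappa\le|k|$, Lemma \ref{cut} applies to $a(u)=e^{iku}b(u)$ with $\alpha=C_N/(\rho\cos\theta)$.
\end{proof}

\begin{proposition}\label{key}
For all $z\in\C_+$,
\[
|F(z)|\le C_N(1+\rho\cos\theta)^{-1/2}e^{-\rho}\,Q_N(\tau).
\]
This also holds for $r=0$, without assumption \eqref{gap}.
\end{proposition}

\begin{proof}
If $\rho\le1$, use $|e^{-z\lambda^2}|\le e^{-\tau\lambda^2}\le C_N(1+\tau\lambda^2)^{-N}$. So let $\rho>1$ and $k=ir/(2z)$. By \eqref{dict}, $\tau\le|k|^{-2}$, hence $Q:=Q_N(|k|^{-2})\le Q_N(\tau)$. If $\rho\cos\theta\ge1$, Proposition \ref{expand} gives
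\[
|F(z)|\le C_N|z|^{-1/2}\kappa^{-1}e^{-\rho}Q=C_N(\rho\cos\theta)^{-1/2}e^{-\rho}Q.
\]

In the remaining case it is enough to prove $|F(z)|\le C_Ne^{-\rho}Q$. We follow \cite[Proposition 2.3]{CS}. Put $\zeta=r^2/4z$ and
\[
v(\xi)=(1+\xi/|\zeta|)^{-2N}e^\xi F(r^2/4\xi),\qquad\re\xi\ge1.
\]
By \eqref{FG}, $|v(\xi)|\le C|\sigma|(\R)|\xi|^{1/2}$. On the line $\re\xi=1$, the number $t=\re(r^2/4\xi)=r^2/(4|\xi|^2)$ satisfies $|k|^{-2}/t=|\xi|^2/|\zeta|^2$. Hence
\[
e^{-t\lambda^2}(1+|k|^{-2}\lambda^2)^N\le C_N(1+|\xi|^2/|\zeta|^2)^N\le C_N\big|1+\xi/|\zeta|\big|^{2N},
\]
so that $|v|\le eC_NQ$ on this line. The Phragm\'en-Lindel\"of theorem for a half-plane extends the bound to $\re\xi\ge1$, and we take $\xi=\zeta$.
\end{proof}

The next statement is the sharp form of \eqref{res} on the imaginary axis. Division of an entire function, as in its proof, is a classical device in weighted approximation (see \cite[Chapter VI]{Ko}).

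\begin{proposition}\label{bessel}
Let $D\ge1$, and suppose that $\int e^{-t\lambda^2}d|\sigma|\le Kt^{-D/2}$ for all $t>0$. Then, for $\kappa r\ge2$,
\[
|G(i\kappa)|\le\Big(1+\frac{C_D}{\kappa r}\Big)\frac{2\pi K}{\Gamma(D/2)}\,\kappa^{D-2}e^{-\kappa r}.
\]
\end{proposition}

\begin{proof}
Let $E(x)=x^{-\nu}J_\nu(x)$, where $J_\nu$ is the Bessel function of order $\nu=D-3/2$. This is an even entire function of exponential type $1$, bounded on $\R$ and positive on $i\R$. Hankel's expansions \cite[\S\S10.17, 10.40]{NIST} and the assumption $D\ge1$ give
\begin{align}
|E(x)|&\le\sqrt{2/\pi}\;x^{1-D}\Big(1+\frac{C}{1+x^2}\Big),&&x>0,\label{E1}\\
1/E(ix)&\le\sqrt{2\pi}\;x^{D-1}e^{-x}(1+C/x),&&x\ge2.\label{E2}
\end{align}
The function $(E(r\lambda)-E(ir\kappa))/(\lambda^2+\kappa^2)$ is entire of type at most $r$ and integrable on $\R$. By the Paley-Wiener theorem its Fourier transform is supported in $[-r,r]$, so its integral against $\sigma$ vanishes. Therefore, by \eqref{E1},
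\[
E(ir\kappa)|G(i\kappa)|=\Big|\int\frac{E(r\lambda)}{\lambda^2+\kappa^2}\,d\sigma\Big|\le\int q\,d|\sigma|,
\]
where
\[
q(\lambda)=\sqrt{2/\pi}\;\frac{|r\lambda|^{1-D}}{\lambda^2+\kappa^2}\Big(1+\frac C{1+r^2\lambda^2}\Big).
\]
Since $D\ge1$, $q$ is a completely monotone function of $\lambda^2$, and it vanishes at infinity. Thus it is a positive superposition of the functions $e^{-t\lambda^2}$, $t>0$. The hypothesis can be written
\[
\int e^{-t\lambda^2}d|\sigma|\le\frac{2K}{\Gamma(D/2)}\int_0^\infty e^{-t\lambda^2}\lambda^{D-1}\,d\lambda,
\]
and by Tonelli's theorem the same inequality holds with $q$ in place of $e^{-t\lambda^2}$. Hence
\[
\int q\,d|\sigma|\le\frac{2K}{\Gamma(D/2)}\sqrt{2/\pi}\;r^{1-D}\,\frac\pi{2\kappa}\Big(1+\frac C{\kappa r}\Big),
\]
and \eqref{E2} completes the proof.
\end{proof}

\section{Davies-Gaffney estimates}

Let $(M,d,\mu)$ be a metric measure space whose balls have finite positive measure, and let $L$ be a non-negative self-adjoint operator on $L^2(M,\mu)$. We call $f_1,f_2\in L^2$ \emph{$r$-separated} if they vanish outside two sets at distance at least $r$. The Davies-Gaffney condition is
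\begin{equation}\label{DG}
|\langle e^{-tL}f_1,f_2\rangle|\le e^{-r^2/4t}\|f_1\|_2\|f_2\|_2
\end{equation}
for all $t>0$, $r\ge0$ and $r$-separated $f_1,f_2$. (It makes no difference to require the sets to be open, since one can pass to small neighbourhoods.) We use two known facts. First, \eqref{DG} holds on a complete manifold for $L=\Delta$ \cite[Theorem 3.3]{CS}, hence for $\Delta+b$ with $b\ge0$. Second, \eqref{DG} is equivalent to finite propagation speed: $\langle\cos(s\sqrt L)f_1,f_2\rangle=0$ whenever $0<s<r$ and $f_1,f_2$ are $r$-separated (\cite[Theorem 2]{Si2}, \cite[Theorem 3.4]{CS}).

Given $f_1,f_2$, let $\sigma$ be the even measure such that $\langle m(\sqrt L)f_1,f_2\rangle=\int m\,d\sigma$ for all even bounded Borel functions $m$. The Cauchy-Schwarz inequality gives, for $m\ge0$,
\begin{equation}\label{CSch}
\int m\,d|\sigma|\le\langle m(\sqrt L)f_1,f_1\rangle^{1/2}\langle m(\sqrt L)f_2,f_2\rangle^{1/2}.
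\end{equation}
If \eqref{DG} holds and $f_1,f_2$ are $r$-separated with $r>0$, then $\sigma$ satisfies \eqref{gap}. In particular, by \eqref{FG},
\begin{equation}\label{CT}
|\langle(L-k^2)^{-1}f_1,f_2\rangle|\le\frac{e^{-\kappa r}}{|k|\kappa}\|f_1\|_2\|f_2\|_2,
\end{equation}
and this is also true for $r=0$. Proposition \ref{key} and \eqref{CSch} yield the following self-improvement of \eqref{DG}, which involves no on-diagonal hypothesis.

\begin{theorem}\label{self}
Assume \eqref{DG}. For every integer $N\ge0$, every $z\in\C_+$ and all $r$-separated $f_1,f_2$,
\[
|\langle e^{-zL}f_1,f_2\rangle|\le\frac{C_N\,e^{-\rho}}{(1+\rho\cos\theta)^{1/2}}\,\|(1+\tau L)^{-N/2}f_1\|_2\,\|(1+\tau L)^{-N/2}f_2\|_2.
\]
\end{theorem}

For real $z$ this is essentially \cite[Theorem 4]{Si2}. The proof applies without change to operators on sections of Hermitian vector bundles.

\section{From on-diagonal bounds to sharp off-diagonal bounds}

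As in \cite{CS}, we now assume that each $e^{-zL}$ has a kernel $p_z$ that is continuous on $M\times M$. Then $|p_t(x,y)|^2\le p_t(x,x)p_t(y,y)$. We test against the functions
\[
f_{x,\varepsilon}=\one_{B(x,\varepsilon)}/\mu(B(x,\varepsilon)).
\]
They satisfy $\langle e^{-zL}f_{y,\varepsilon},f_{x,\varepsilon}\rangle\to p_z(x,y)$ as $\varepsilon\to0$, and
\begin{equation}\label{test}
\langle e^{-tL}f_{x,\varepsilon},f_{x,\varepsilon}\rangle\le\sup_{u\in B(x,\varepsilon)}p_t(u,u).
\end{equation}
The pair $f_{x,\varepsilon},f_{y,\varepsilon}$ is $r_\varepsilon$-separated, where $r_\varepsilon=(d(x,y)-2\varepsilon)_+$.

By a \emph{doubling function} we mean a positive function $V(x,s)$ on $M\times(0,\infty)$, lower semicontinuous in $x$ and non-decreasing in $s$, such that
\[
V(x,s')\le K'(s'/s)^\delta V(x,s),\quad\forall\,s'\ge s>0,\ x\in M,
\]
for some $K'\ge1$ and $\delta\ge0$. The volume $\mu(B(x,s))$ of a doubling measure is an example.

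\begin{lemma}\label{Q}
Suppose that $p_t(x,x)\le1/V(x,\sqrt t)$ for all $t,x$, where $V$ is a doubling function. If $N>\delta/2$, then for all $t,x$,
\[
\limsup_{\varepsilon\to0}\,\langle(1+tL)^{-N}f_{x,\varepsilon},f_{x,\varepsilon}\rangle\le C_{N,\delta}K'/V(x,\sqrt t).
\]
\end{lemma}

\begin{proof}
Write $(1+tL)^{-N}=\Gamma(N)^{-1}\int_0^\infty e^{-s}s^{N-1}e^{-stL}\,ds$. Then use \eqref{test}, the inequality $1/V(u,\sqrt{st})\le K'\max(1,s^{-\delta/2})/V(u,\sqrt t)$, and lower semicontinuity.
\end{proof}

\subsection{Polynomial decay}

Theorems \ref{upper} and \ref{constant} are special cases of the following statement.

\begin{theorem}\label{poly}
Assume \eqref{DG} and \eqref{diag}. Then \eqref{main} holds. If $D\ge1$, then \eqref{best} holds for $\rho>1$.
\end{theorem}

\begin{proof}
Fix $N>D/2$, and apply Theorem \ref{self} to $f_{y,\varepsilon},f_{x,\varepsilon}$ with $r_\varepsilon$ in place of $r$. Replacing $r_\varepsilon$ by $d(x,y)$ in the definition of $\tau$ can only increase the norms on the right side. Lemma \ref{Q}, with $V(x,s)=s^D/K$, then gives in the limit
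\[
|p_z(x,y)|\le C_DK\tau^{-D/2}(1+\rho\cos\theta)^{-1/2}e^{-\rho},
\]
which is \eqref{main}.

For \eqref{best}, take $r=r_\varepsilon$ with $\varepsilon$ small, $z=t$ and $\kappa=r/2t$. By \eqref{CSch} and \eqref{test}, the measure $\sigma$ of our pair of test functions satisfies the hypothesis of Proposition \ref{bessel}. This hypothesis also gives $Q_N(\kappa^{-2})\le C_DK\kappa^D$, by the formula in the proof of Lemma \ref{Q}. So \eqref{asym} yields
\begin{align*}
|F(t)|&\le\frac{e^{-\rho}}{\sqrt{\pi t}}\Big(\kappa e^{\kappa r}|G(i\kappa)|+\frac{C_DK\kappa^{D-1}}\rho\Big)\\
&\le\Big(1+\frac{C_D}\rho\Big)\frac{2\sqrt\pi K}{\Gamma(D/2)}\,t^{-1/2}\kappa^{D-1}e^{-\rho}.
\end{align*}
Since $\kappa^2t=\rho$, letting $\varepsilon\to0$ proves \eqref{best}.
\end{proof}

\subsection{The doubling case}

The first paragraph of the last proof, with a general $V$, proves the next theorem.

\begin{theorem}\label{doubling}
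Assume \eqref{DG}, and suppose that $p_t(x,x)\le1/V(x,\sqrt t)$ for all $t,x$, where $V$ is a doubling function. Then, for all $z\in\C_+$ and $x,y\in M$,
\[
|p_z(x,y)|\le\frac{C_\delta K'}{\sqrt{V(x,\sqrt\tau)V(y,\sqrt\tau)}}\,\frac{e^{-\rho}}{(1+\rho\cos\theta)^{1/2}}.
\]
\end{theorem}

For $\rho\ge1$ we have $\sqrt\tau\simeq2|z|/r\le r/2$, so $1/V(\cdot,\sqrt\tau)\le C(r^2/4|z|)^\delta/V(\cdot,r/2)$. Thus, up to constants, Theorem \ref{doubling} improves \cite[Theorem 4.3]{CS} by at least the factor $(1+\rho\cos\theta)^{-1/2}$.

We shall also need Proposition \ref{expand} in pointwise form. On a complete manifold, let $G_k$ be the kernel of $(\Delta-k^2)^{-1}$. Off the diagonal it is jointly continuous in $(k,x,y)$, by elliptic regularity. Applying Lemma \ref{Q} with $V(x,s)=\min(s,1)^n/K$, and letting $\varepsilon\to0$, we obtain the following.

\begin{coro}\label{point}
Let $M$ be a complete manifold with $p_t(u,u)\le K\max(1,t^{-n/2})$ for all $t,u$. Let $r=d(x,y)>1$ and $|k|\ge1$. Then
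\begin{equation}\label{pres}
|G_k(x,y)|\le C_nK|k|^{n-1}\kappa^{-1}e^{-\kappa r}.
\end{equation}
If moreover $k=ir/(2z)$ and $\rho\cos\theta>1$, then
\begin{equation}\label{pasym}
\Big|\sqrt{\pi z}\,e^{r^2/4z}p_z(x,y)+ike^{-ikr}G_k(x,y)\Big|\le\frac{C_nK|k|^n}{\kappa\,\rho\cos\theta}.
\end{equation}
\end{coro}

\subsection{Sub-Gaussian estimates}

For Dirichlet forms, pointwise sub-Gaussian bounds have been derived from Faber-Krahn and cutoff energy inequalities \cite{AB} and from near-diagonal lower bounds \cite{GSYZ}. The question in \cite[\S4.9]{CS} concerns general $L$, under the two hypotheses below. Our first step adapts the dyadic iteration of Grigor'yan \cite{Gr}. The second step preserves the constant in the exponential.

\begin{theorem}\label{subg}
Let $\beta>1$, $c_0>0$ and $C_0\ge1$, and set $\varrho(r,t)=c_0(r^\beta/t)^{1/(\beta-1)}$. Suppose that
\begin{equation}\label{DGb}
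|\langle e^{-tL}f_1,f_2\rangle|\le C_0e^{-\varrho(r,t)}\|f_1\|_2\|f_2\|_2
\end{equation}
for all $t>0$ and $r$-separated $f_1,f_2$. Suppose also that $p_t(x,x)\le1/V(x,t^{1/\beta})$ for all $t,x$, where $V$ is a doubling function. Then, with $\varrho=\varrho(d(x,y),t)$,
\[
|p_t(x,y)|\le\frac{C(1+\varrho)^{\delta/\beta}e^{-\varrho}}{\sqrt{V(x,t^{1/\beta})V(y,t^{1/\beta})}},\quad\forall\,t>0,\ x,y\in M.
\]
\end{theorem}

\begin{proof}
We may assume $\varrho>2$. Put $r=d(x,y)$, $\gamma=\beta/(\beta-1)$, $t_0=t/(1+\varrho)$ and $h=r/\varrho$. Note that $\varrho(h,t_0)\ge1$. Let $f=f_{x,\varepsilon}$ with $\varepsilon<h/2$. By \eqref{test} and doubling,
\[
\|e^{-sL}f\|_2\le\alpha_x(t_0/s)^{\delta/2\beta}\quad(0<s\le t_0),\qquad\alpha_x^2=\sup_{B(x,\varepsilon)}K'/V(\cdot,t_0^{1/\beta}).
\]
Let $U_a=\{u\colon d(x,u)\ge a\}$. Fix $a\ge h$, and set
\[
a_j=\tfrac a2\big(1+2^{-j/2\beta}\big),\qquad E_j=\|\one_{U_{a_j}}e^{-2^{-j}t_0L}f\|_2,\qquad j\ge0.
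\]
Split $e^{-2^{-j-1}t_0L}f$ into its parts on and off $U_{a_{j+1}}$, and apply $e^{-2^{-j-1}t_0L}$ once more. Using contractivity for the first part and \eqref{DGb} for the second, we get
\[
E_j\le E_{j+1}+C_0\alpha_x2^{(j+1)\delta/2\beta}\exp\big(-c_\beta2^{j/(2\beta-2)}(a/h)^\gamma\big).
\]
Now $E_j\to0$, because the semigroup is strongly continuous and $f$ vanishes on $U_{a/2}$. Summation gives
\[
\|\one_{U_a}e^{-t_0L}f\|_2\le C\alpha_xe^{-c(a/h)^\gamma},\quad a\ge h.
\]

For $i\ge0$, let $u_i$ be the restriction of $e^{-t_0L}f_{x,\varepsilon}$ to the set $\{ih\le d(x,\cdot)<(i+1)h\}$. Define $v_j$ in the same way around $y$. Then $\|u_i\|_2\le C\alpha_xe^{-ci^\gamma}$ and $\|v_j\|_2\le C\alpha_ye^{-cj^\gamma}$. The functions $u_i,v_j$ are $(r-(i+j+2)h)_+$-separated, and by convexity
\[
\varrho\big((r-mh)_+,t-2t_0\big)\ge\varrho\,(1-m/\varrho)_+^\gamma\ge\varrho-\gamma m,\quad m\ge0.
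\]
Since $\gamma>1$, it follows that
\begin{align*}
|\langle e^{-tL}f_{y,\varepsilon},f_{x,\varepsilon}\rangle|&\le\sum_{i,j}|\langle e^{-(t-2t_0)L}v_j,u_i\rangle|\\
&\le C\alpha_x\alpha_ye^{-\varrho}\sum_{i,j}e^{\gamma(i+j)-ci^\gamma-cj^\gamma}\le C\alpha_x\alpha_ye^{-\varrho}.
\end{align*}
Let $\varepsilon\to0$, and use doubling to pass from $t_0$ to $t$.
\end{proof}

If $V$ is the volume function of a doubling measure, then $V(y,t^{1/\beta})$ may be replaced by $V(x,t^{1/\beta})$ at the cost of another power of $1+\varrho$. Absorbing these powers in the exponential gives the bound in the form asked for in \cite{CS}.

\section{Optimality}

\subsection{The sphere}

\begin{proposition}\label{sphere}
For every integer $D=n\ge1$, the constant $2\sqrt\pi/\Gamma(D/2)$ cannot be lowered in Theorem \ref{poly}.
\end{proposition}

\begin{proof}
Let $x,y$ be antipodal points of the unit sphere $S^n$, and let $s=d(x,\cdot)$. The radial solution of $(\Delta+\kappa^2)\varphi=0$ with $\varphi(0)=1$ is
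\[
\varphi(s)={}_2F_1(a,a';n/2;\sin^2(s/2)),\qquad a+a'=n-1,\quad aa'=\kappa^2.
\]
By the behaviour of ${}_2F_1$ at $1$ \cite[\S15.4(ii)]{NIST}, its flux at $y$ is
\[
\lim_{s\to\pi}|S^{n-1}|(\sin s)^{n-1}\varphi'(s)=\frac{(4\pi)^{n/2}\Gamma(n/2)}{\Gamma(a)\Gamma(a')}.
\]
The reciprocal of this number is $G_{i\kappa}(x,y)$. Stirling's formula gives $\Gamma(a)\Gamma(a')\sim2\pi\kappa^{n-2}e^{-\pi\kappa}$ as $\kappa\to\infty$. Hence, by \eqref{pasym}, we recover Molchanov's asymptotics in the form
\[
p_t(x,y)\sim\frac{2\sqrt\pi}{\Gamma(n/2)}(4\pi t)^{-n/2}\rho^{(n-1)/2}e^{-\rho},\quad t\to0.
\]
On the diagonal, $p_t$ is constant in space, bounded for $t\ge1$, and equivalent to $(4\pi t)^{-n/2}$ as $t\to0$. So for any $K>(4\pi)^{-n/2}$ the operator $L=\Delta+b$ satisfies \eqref{diag} if $b$ is large. Its kernel $e^{-bt}p_t$ has the same asymptotics at $(x,y)$.
\end{proof}

\subsection{Layered metrics}

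We turn to Theorem \ref{lower}. From now on $n\ge2$, and the constants $c,C$ depend only on $n$. By \eqref{pasym}, our main task is to make \eqref{pres} sharp at one prescribed value of $k$.

Fix a smooth function $h_0$ on $[0,4]$, positive on $(0,4)$, such that $h_0(s)=s$ for $s\le1$ and $h_0(4-s)=h_0(s)$. Then $g_0=ds^2+h_0(s)^2d\omega^2$ is a smooth metric on $S^n$. Its poles are $x$, where $s=0$, and $y$, where $s=4$. Its area function is $A_0=|S^{n-1}|h_0^{n-1}$.

We modify $A_0$ near the poles by inserting layers a quarter of a wavelength thick. This is the familiar multilayer mirror of optics \cite[\S1.6]{BW}; compare also the potentials of von Neumann and Wigner \cite{NW}.

\begin{lemma}\label{layers}
Let $\kappa=\im k$ be large enough, and put $\Lambda=\kappa|k|^{-n}$. There is a smooth function $A$ on $[0,4]$ with the following properties:
\begin{enumerate}
\item $A(4-s)=A(s)$ and $cA_0\le A\le CA_0$;
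\item $A=A_0$ near $0$ and on $[1,3]$;
\item the solution of $(A\varphi')'+k^2A\varphi=0$, $\varphi(0)=1$, $\varphi'(0)=0$, satisfies
\begin{equation}\label{phi}
|\varphi(s)|+|\varphi'(s)/k|\le C\Lambda^{1/2}e^{\kappa s},\quad1\le s\le3.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By complex conjugation we may assume $\re k\ge0$. Put $\eta=\kappa/|k|\le1$, so that $k/|k|=1+O(\eta)$. It is enough to construct a piecewise smooth $A$, with $\varphi$ and $A\varphi'$ continuous at the jumps. Indeed, away from the poles, $(\varphi,A\varphi')$ solves a linear system which is stable under $L^1$ convergence of $A$ and $1/A$. So we can smooth the jumps afterwards and keep \eqref{phi}.

Let $\phi$ be the radial solution of $\Delta\phi=\phi$ in Euclidean $\R^n$ with $\phi(0)=1$; it is an entire function of the radius. Let $b_0$ be a positive zero of $\phi'$, and set
\[
s_j=\frac{b_0+j\pi/2}{|k|},\qquad T=4\Big(1+\frac\pi{2b_0}\Big)^{n-1}.
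\]
Let $a_j=|S^{n-1}|s_j^{n-1}$ for even $j$, and $a_j=T|S^{n-1}|s_j^{n-1}$ for odd $j$. For $j\ge1$ put $\gamma_j=(a_j/a_{j-1})^{1/2}$, and let $m_j=\gamma_j$ for odd $j$ and $m_j=1/\gamma_j$ for even $j$. Then $2\le m_j\le T$.

Put $\Pi_0=1$ and $\Pi_j=m_1\cdots m_j$. Let $J$ be the least $j\ge1$ with $\Pi_j^2\ge1/\eta$. Then
\[
1/\eta\le\Pi_J^2\le T^2/\eta,\qquad J\le4^{J-1}\le1/\eta,
\]
and so $s_{J+1}\le C/\kappa<1$. Define $A=a_j$ on $[s_j,s_{j+1})$ for $0\le j\le J$, and $A=A_0$ elsewhere in $[0,2]$. Extend $A$ by symmetry. The first two properties hold.

Consider the vector $\Psi=A^{1/2}(\varphi,\varphi'/k)$, and let $\Psi_j=\Psi(s_j+0)$. Since $\varphi(s)=\phi(ks)$ for $s\le s_0$,
\[
\Psi_0=\Psi_0^*+O(\eta a_0^{1/2}),\qquad\Psi_0^*=a_0^{1/2}(\phi(b_0),0).
\]
Across a layer, $\Psi$ is rotated through the complex angle $\pi k/(2|k|)=\pi/2+O(\eta)$. At the jump $s_j$ it is multiplied by $\operatorname{diag}(\gamma_j,1/\gamma_j)$. Thus
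\[
\Psi_j=(B_j+O(\eta))\Psi_{j-1},\qquad B_j=\begin{pmatrix}0&\gamma_j\\-1/\gamma_j&0\end{pmatrix},\qquad\|B_j\|=m_j.
\]
The vectors $\Psi_j^*=B_j\cdots B_1\Psi_0^*$ lie alternately on the two coordinate axes, and by the definition of $m_j$ we have $|\Psi_j^*|=|\Psi_0^*|/\Pi_j$. Hence the numbers $e_j=|\Psi_j-\Psi_j^*|/(a_0^{1/2}\Pi_j)$ satisfy
\[
e_0\le C\eta,\qquad e_j\le(1+C\eta)e_{j-1}+C\eta4^{-j}.
\]
As $J\eta\le1$, we get $e_J\le C\eta$. Since $a_0\simeq|k|^{1-n}$,
\[
|\Psi_J|\le Ca_0^{1/2}(\Pi_J^{-1}+\eta\Pi_J)\le C(a_0\eta)^{1/2}\le C\Lambda^{1/2}.
\]
The last layer and the last jump cost only a constant factor, so $|\Psi(s_{J+1}+0)|\le C\Lambda^{1/2}$.

On $[s_{J+1},3]$ the function $\psi=A_0^{1/2}\varphi$ solves $\psi''+k^2\psi=q\psi$, where $q=(A_0^{1/2})''/A_0^{1/2}=O(s^{-2})$. The energy $\mathcal E=|\psi|^2+|\psi'/k|^2$ is comparable to $|\Psi|^2$ there, because $|k|s\ge b_0$. It satisfies
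\[
\mathcal E'\le(2\kappa+|q|/|k|)\,\mathcal E,\qquad\int_{s_{J+1}}^3\frac{|q|}{|k|}\,ds\le C.
\]
Gronwall's inequality gives \eqref{phi}.
\end{proof}

\subsection{Adding a Euclidean end}

A compact manifold cannot satisfy \eqref{diag} for large $t$. We therefore open an end at a point of the equator, and check that the resolvent kernel at $(x,y)$ changes little. We use the fact that Nash inequalities, and with them the bounds $p_t\le Ct^{-n/2}$ for all $t$ or for $t\le1$, are preserved up to constants when a metric is replaced by an equivalent one \cite[\S2.4]{Da}.

\begin{lemma}\label{end}
There are $\kappa_0,C_*,c>0$, depending only on $n$, with the following property. For every $k$ with $\kappa\ge\kappa_0$, there exist a smooth metric on $\R^n$, lying between $C_*^{-1}$ and $C_*$ times the Euclidean one, and points $x,y$ at distance $4$, such that
\[
|G_k(x,y)|\ge c|k|^{n-1}\kappa^{-1}e^{-4\kappa}.
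\]
\end{lemma}

\begin{proof}
Let $M_0$ be $S^n$ with the metric $g=ds^2+h(s)^2d\omega^2$, where $|S^{n-1}|h^{n-1}$ is the function $A$ of Lemma \ref{layers}. This metric is equivalent to $g_0$, uniformly in $k$. So Corollary \ref{point} applies to $M_0$ with a constant depending only on $n$.

The Wronskian of $\varphi(s)$ and $\varphi(4-s)$, weighted by $A$, is the constant $W=2A(2)\varphi(2)\varphi'(2)$. It is non-zero because $k^2\notin[0,\infty)$. The Green functions of $\Delta-k^2$ on $M_0$ with poles $x$ and $y$ are
\[
u=\varphi(4-s)/W\quad\text{and}\quad v=\varphi(s)/W.
\]
In particular the resolvent kernel of $M_0$ at $(x,y)$ is $1/W$. Now \eqref{phi} bounds $|W|$ from above, and \eqref{pres} bounds it from below. We obtain
\begin{equation}\label{W}
|W|\simeq|k|\Lambda e^{4\kappa}.
\end{equation}

Fix a point $o$ with $s(o)=2$, and let $B_\varepsilon$ be the ball of small radius $\varepsilon$ around $o$. Note that $g=g_0$ on $B_{2\varepsilon}$. Let $M$ be $M_0\setminus\{o\}$ with the metric $\Theta^2g$. Here $\Theta\ge1$ is smooth and independent of $k$, equals $1$ outside $B_\varepsilon$, and equals $\varepsilon^2/d_{g_0}(o,\cdot)^2$ in $B_{\varepsilon/2}$. Stereographic projection from $o$ identifies $M$ with $\R^n$, and the metric is equivalent to the Euclidean one with constants depending only on $n$ and $\varepsilon$. The function $s$ is still $1$-Lipschitz on $M$, and some meridian avoids $B_\varepsilon$, so $d(x,y)=4$. We claim that the resolvent kernel of $M$ satisfies
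\begin{equation}\label{hole}
|G_k(x,y)-1/W|\le C\varepsilon^{n-1}/|W|\quad\text{if }\varepsilon\kappa\ge1,
\end{equation}
with $C$ independent of $\varepsilon$. The lemma follows from \eqref{W} and \eqref{hole} by fixing $\varepsilon$ small, and then $\kappa_0$ large.

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ near $\overline{B_\varepsilon}$ and to $1$ outside $B_{2\varepsilon}$, such that $|\nabla\chi|\le C/\varepsilon$ and $|\Delta\chi|\le C/\varepsilon^2$. Put $f_u=[\Delta,\chi]u$ and $f_v=[\Delta,\chi]v$, and let $\mathcal R=(\Delta-k^2)^{-1}$ on $M$. On $M$ we have $(\Delta-k^2)(\chi u)=\delta_x+f_u$, and similarly for $v$. Hence
\[
G_k(x,\cdot)=\chi u-\mathcal Rf_u,\qquad G_k(y,\cdot)=\chi v-\mathcal Rf_v.
\]
Evaluating the first identity at $y$ and inserting the second, we find
\begin{equation}\label{two}
G_k(x,y)-\frac1W=-\int\chi vf_u\,d\mu+\int(\mathcal Rf_v)f_u\,d\mu.
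\end{equation}
The functions $f_u,f_v$ vanish outside $\Omega=B_{2\varepsilon}\setminus B_\varepsilon$. Put $Y=\Lambda^{1/2}/|W|$. By \eqref{phi} and $\varepsilon|k|\ge1$, we have on $\Omega$
\[
|v|\le CYe^{\kappa s},\qquad|f_v|\le C\frac{|k|}\varepsilon Ye^{\kappa s},\qquad|f_u|\le C\frac{|k|}\varepsilon Ye^{\kappa(4-s)}.
\]
By \eqref{W}, $|k|Y^2e^{4\kappa}\le C/|W|$. As $\mu(\Omega)\le C\varepsilon^n$, the first integral in \eqref{two} is at most $C\varepsilon^{n-1}/|W|$ in modulus.

For the second integral, cut $\Omega$ into the slabs $\Omega_i=\Omega\cap\{i\le\kappa s<i+1\}$. At most $6\varepsilon\kappa$ of them are non-empty, each has measure at most $C\varepsilon^{n-1}/\kappa$, and $d(\Omega_i,\Omega_j)\ge(|i-j|-1)/\kappa$. By \eqref{CT}, the contribution of the pair $\one_{\Omega_i}f_u$, $\one_{\Omega_j}f_v$ is at most
\[
\frac{Ce^{-|i-j|}}{|k|\kappa}\cdot\frac{|k|^2}{\varepsilon^2}\,Y^2e^{4\kappa+j-i}\cdot\frac{\varepsilon^{n-1}}\kappa\le\frac{C\varepsilon^{n-1}}{(\varepsilon\kappa)^2|W|}.
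\]
Summing over the pairs proves \eqref{hole}.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Consider the class of smooth metrics on $\R^n$ lying between $C_*^{-1}$ and $C_*$ times the Euclidean one. All of them are complete and satisfy \eqref{diag} with $D=n$ and a common $K$. Up to isometry, the class is invariant under $g\mapsto a^2g$. This change multiplies distances by $a$ and replaces $p_z$ by $a^{-n}p_{z/a^2}$, while $\Phi_n(a^2z,ar)=a^{-n}\Phi_n(z,r)$. So the assertion to be proved depends only on
\[
\zeta=r^2/4z=|\zeta|e^{-i\theta}.
\]
We make one more reduction.
\begin{itemize}
\item[$(*)$] We are free to increase $r$, as long as $\rho$ increases by at most a constant.
\end{itemize}
Indeed, this changes $\Phi_n$ by a bounded factor. In particular we may assume $\rho\ge1$. Then, with $k=ir/(2z)$,
\[
\Phi_n(z,r)\simeq|k|^n(1+\rho\cos\theta)^{-1/2}e^{-\rho}.
\]

\emph{First case: $\rho\cos\theta\ge R$, where $R>1$ is a large constant.} Normalize $r=4$, so that $\kappa=\rho/2\ge R/2$. Take the metric given by Lemma \ref{end} for this $k$. By \eqref{pasym},
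\[
|p_z(x,y)|\ge|\pi z|^{-1/2}e^{-\rho}|k|^n\kappa^{-1}(c-C_nK/R).
\]
Fix $R\ge2\kappa_0$ so large that $C_nK/R\le c/2$. Since $\kappa^2|z|=\rho\cos\theta$, we get $|p_z(x,y)|\ge c'\Phi_n(z,4)$.

\emph{Second case: $\rho\cos\theta<R$.} Put $b=3\sqrt R$ and $S=|\zeta|^{1/2}$. If $\cos\theta\ge(2+2b)^{-2}$, we use $(*)$ to increase $\rho$ to $R/\cos\theta$, and we are in the first case. Otherwise, since $\rho=S^2\cos\theta\ge1$,
\[
S\ge2+2b,\qquad|\sin\theta|\ge\tfrac12,\qquad\rho<\sqrt R\,S,\qquad S\cos\theta<\sqrt R.
\]
Consider the rectangle
\[
P=\big\{\zeta+e^{-i\theta}(u+iv\operatorname{sgn}\theta)\colon0\le u\le2S,\ 0\le v\le2bS\big\},
\]
and let $I$ be its side $v=0$. For $\xi\in P$ we have $\re\xi=\rho+u\cos\theta+v|\sin\theta|\ge1$ and $S^2\le|\xi|\le2S^2$. The centre $\xi_0$ of $P$ satisfies $bS/2\le\re\xi_0\le5\sqrt R\,S$, so that
\[
R\le(\re\xi_0)^2/|\xi_0|\le25R.
\]
This ratio is the value of $\rho\cos\theta$ at $\xi_0$. Take the metric which the first case provides for $\xi_0$, with $d(x,y)=4$, and set
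\[
U(\xi)=e^\xi\,p_{4/\xi}(x,y).
\]
The function $U$ is analytic on $\C_+$, and $|U(\xi_0)|\ge cS^{2n}$. By Theorem \ref{upper}, $|U|\le CS^{2n}$ on $P$. The harmonic measure $\omega$ of $I$ at $\xi_0$ is positive and depends only on $b$. As $\log|U|$ is subharmonic,
\[
cS^{2n}\le\big(\max_I|U|\big)^\omega(CS^{2n})^{1-\omega}.
\]
So there is $\xi\in I$ with $|U(\xi)|\ge c'S^{2n}$, and hence
\[
|p_{4/\xi}(x,y)|\ge c''\Phi_n(4/\xi,4).
\]
This is the assertion for $\xi$. Finally, $\xi=a\zeta$ with $a\ge1$, and $\re\xi\le\rho+2\sqrt R$. By $(*)$ the assertion holds for $\zeta$. \qed

\subsection{Open questions}

We have proved optimality only for integer $D$. Also, Proposition \ref{sphere} uses the operators $\Delta+b$; we do not know whether Laplace-Beltrami operators satisfying \eqref{diag} for all times approach the constant in \eqref{best}. Lastly, for fixed $\theta\ne0$, what is the best constant in \eqref{main} as $\rho\to\infty$?

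\end{document}
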